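\documentclass[a4paper]{iopart}
\usepackage{iopams}
\usepackage{mathrsfs}

\newcommand{\scri}{\mathscr{I}^+}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tg}{\tilde{g}}
\newcommand{\tB}{\widetilde{\Box}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}

\title{Gauge source functions for smooth hyperboloidal evolution with the Einstein equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the vacuum Einstein equations for a rescaled metric in a general wave gauge, with the conformal factor $\Omega$ prescribed in terms of the coordinates. Zengino\u{g}lu proposed to keep the formally singular terms finite by letting the gauge source function of $\Omega$ vanish at null infinity. We prove that with smooth source functions of this kind a generic initial shift admits no solution that is regular at null infinity, for any positive time. If a pole $-\lambda g^{\Omega\Omega}/\Omega$ is added to the source function, exactly one value, $\lambda=3$, removes the obstruction. For this value, with the next coefficient fixed by the curvature of the initial cut, we obtain solutions that are smooth up to null infinity and remain in the preferred conformal gauge. In an explicit gauge built on this condition, the solutions near Minkowski spacetime exist for all future time, with no logarithmic terms at any order.
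\end{abstract}

\section{Introduction}

Gravitational radiation is defined at future null infinity, $\scri$, and a calculation that is to yield it without extrapolation has to reach that surface. Penrose's rescaling $g=\Omega^2\tg$ of the physical metric $\tg$ brings $\scri$ to a finite location, where $\Omega=0$ \cite{Penrose}. In the hyperboloidal initial value problem one evolves data on spacelike slices that end there.

Friedrich solved this problem with a system of equations that is regular at $\Omega=0$ \cite{F83}, and proved global existence for data near those of Minkowski spacetime \cite{F86}. Frauendiener showed how to hold $\scri$ at a fixed coordinate location in that system \cite{Frauendiener}. N\"utzi has recently given a regular system with a prescribed conformal factor and a global existence theorem for it \cite{Nuetzi}, and it has been implemented numerically \cite{ZNB}. All these systems have the connection and the curvature among their unknowns.

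Most numerical codes evolve the metric, so one would like to work directly with the vacuum equations in the form
\be\label{einstein}
G_{\mu\nu}[g]=-\frac{2}{\Omega}\left(\nabla_\mu\nabla_\nu\Omega-g_{\mu\nu}\Box\Omega\right)-3A\,g_{\mu\nu},\qquad
A:=\frac{\nabla_\rho\Omega\nabla^\rho\Omega}{\Omega^2}.
\ee
Zengino\u{g}lu \cite{Z} studied (\ref{einstein}) in a general wave gauge $\Box x^\mu=-F^\mu(x,g)$ \cite{F85}. He showed that a positive $\Omega$ can be prescribed freely. He then took $\Omega$ as a coordinate near $\scri$ and required its source function $F^\Omega$ to vanish there. This imposes the \emph{preferred conformal gauge} $\Box\Omega|_{\scri}=0$ of Tamburino and Winicour \cite{TW}, in which each term of (\ref{einstein}) has a finite limit. The argument presupposes that the solution is regular at $\scri$ in the coordinates which the gauge produces. Whether it is was not examined.

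Later work gives partial information. Moncrief and Rinne evaluated the singular terms in an elliptic gauge, assuming regularity \cite{MR}. Stable free evolutions have been obtained in spherical symmetry \cite{VHH,VH} and recently in three dimensions \cite{V26}, including a black hole merger \cite{ZO}. The gauge conditions in \cite{VH} contain singular damping terms that were tuned by experiment. On the analytic side, Minkowski spacetime is stable in wave gauges \cite{LR,HV}, but the metric acquires logarithms at $\scri$. Hintz removed the leading logarithm in an exterior region by adding lower order terms to the gauge condition \cite{Hintz}. Duarte, Feng, Gasper\'{\i}n and Hilditch suppressed logarithms in formal expansions by a choice of source functions and constraint additions \cite{DFGH}.

As in these last works, the issue for us is the fall-off of gauge waves. Suppose that $\Box\Omega=\lambda\Omega A$ up to lower order terms. Then $\Omega^{3-\lambda}$ obeys a wave equation of the \emph{physical} metric. Waves fall off like $1/r$, and so does $\Omega$, so one expects a gauge wave to change $\Omega$ by a relative amount $r^{2-\lambda}$. For $\lambda=0$, the case of \cite{Z}, the wave overwhelms $\Omega$. For $\lambda=3$, where $\log\Omega$ replaces the power, the relative change is $O(\Omega)$. This is just the freedom that the preferred gauge leaves.

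We turn this expectation into three propositions about the full nonlinear equations. The first shows that the prescription of \cite{Z} generically has no regular solution, even for flat spacetime, and that smoothness is lost in the same way for every $\lambda\notin\{3,4,5,\dots\}$. The second replaces the conditional statement of \cite{Z} by an existence theorem for $\lambda=3$ and shows that no other value will do. The third gives global existence near Minkowski spacetime. We know of no earlier wave gauge for the four-dimensional metric alone in which smoothness at $\scri$ has been proved for all time. The existence of the spacetimes is taken from \cite{F83,F86}. What we construct, or exclude, is the gauge.

\section{The hyperbolic reduction up to null infinity}

\subsection{Regular solutions}

Let $\cS$ be a compact three-manifold with boundary $\Sigma$. Put $\cM_T=[0,T]\times\cS$, with time coordinate $x^0$, and identify $\cS$ with $\{x^0=0\}$. We prescribe a smooth function $\Omega\geq0$ which vanishes exactly on $\scri=[0,T]\times\Sigma$, with $d\Omega\neq0$ there. It may be independent of $x^0$. Near $\scri$ the coordinates are $\Omega$ and $x^a$, where $x^a$ stands for $x^0$ and two coordinates on $\Sigma$. The signature is $(-+++)$, and $n^\mu=\nabla^\mu\Omega$.

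The \emph{reduced equations} arise from (\ref{einstein}) when $\Gamma^\mu=-\Box x^\mu$ is replaced by $F^\mu(x,g)$ in the Einstein tensor \cite{Z}. Where $\Omega>0$ the $F^\mu$ are smooth and we have a quasi-linear system of wave equations for $g$. Until section \ref{sec:global} we assume that near $\scri$
\be\label{class}
F^\Omega=-\lambda\,\frac{g^{\Omega\Omega}}{\Omega}+\Omega f(x,g),\qquad F^a=F^a(x,g),
\ee
where $\lambda\in\mathbb{R}$ and $f$, $F^a$ are smooth up to $\Omega=0$. The smooth source functions with $F^\Omega|_{\Omega=0}=0$ are exactly those with $\lambda=0$. If several charts are needed, $\Gamma^\mu$ is taken relative to a fixed connection for which $d\Omega$ is parallel near $\scri$. This preserves the form (\ref{class}).

We call vacuum data $(\tilde h,\tilde K)$ on $\cS\setminus\Sigma$ \emph{smooth hyperboloidal data} if they induce data for Friedrich's regular conformal field equations that are smooth on $\cS$. Many such data exist \cite{ACF}. By \cite{F83} they have a vacuum development with a smooth conformal extension, which contains $\cS$ as a spacelike slice and a piece of null infinity to the future of $\Sigma$. In particular $h=\Omega^2\tilde h$ is a smooth metric on $\cS$.

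The initial lapse $\alpha>0$ and shift $\beta$ are encoded in the unit normal $N=\alpha^{-1}(\partial_0-\beta)$, so that $g^{-1}=h^{-1}-N\otimes N$ on $\cS$. We call a smooth $N$ \emph{admissible} if
\be\label{adm}
N(\Omega)=-|d\Omega|_h+O(\Omega^2).
\ee
This says that $A$ is initially bounded and that $n$ is future directed on $\Sigma$. The initial value of $\partial_0g$ is determined by $\tilde K$ and by $\Gamma^\mu=F^\mu$.

A \emph{regular solution} is a Lorentzian metric $g\in C^{2,1}(\cM_T)$, with spacelike slices and bounded $A$, which solves the reduced equations with these data where $\Omega>0$. Here $C^{k,1}$ means that the derivatives of order $k$ are Lipschitz.

For a regular solution, extend $N$ as the unit normal of the slices. Near $\scri$ the vector $n+C\Omega^2N$ is future directed and causal if $C$ is large. Hence $d\Omega/dx^0\leq C'\Omega^2$ along causal curves near $\scri$, and no past directed causal curve from the interior reaches $\scri$. The region $\Omega>0$ is therefore a Cauchy development of $\cS\setminus\Sigma$. By the standard theory of quasi-linear wave equations $g$ is smooth and unique there. By Proposition 1 of \cite{Z} it satisfies $\Gamma^\mu=F^\mu$ and (\ref{einstein}).

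In terms of the Schouten tensor $L_{\mu\nu}=\frac12R_{\mu\nu}-\frac1{12}Rg_{\mu\nu}$, equation (\ref{einstein}) reads
\be\label{hess}
\nabla_\mu\nabla_\nu\Omega=\Omega\left({\textstyle\frac12}A\,g_{\mu\nu}-L_{\mu\nu}\right).
\ee
So a regular solution is in the preferred conformal gauge. If it is smooth on $\cM_T$, then so is each term of (\ref{einstein}). For $\lambda\neq2$, the trace of (\ref{hess}) and the condition $\Box\Omega=-F^\Omega$ already force $A$ to be bounded for any $C^2$ metric.

\subsection{Change of gauge}

Let $g=\Omega^2\tg$ with $\tg$ vacuum. The wave operator $\tB$ of $\tg$ satisfies
\begin{eqnarray}
\Omega^{-2}\,\tB\phi=\Box\phi-\frac{2}{\Omega}\,n(\phi),\qquad
\Omega^{-2}\,\tB\log\Omega=\frac{\Box\Omega}{\Omega}-3A,\label{box1}\\
\tB(\Omega\zeta)=\Omega^3\left(\Box-{\textstyle\frac16}R\right)\zeta.\label{box2}
\end{eqnarray}
The condition $\Box\Omega=-F^\Omega$ is thus equivalent to
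\be\label{loggauge}
\tB\log\Omega=\Omega^2\big((\lambda-3)A-f\big).
\ee

Let $g'$ describe the same spacetime in another gauge, with the same prescribed $\Omega$. That is, $\Phi^*(\Omega^{-2}g')=\tg$ for a diffeomorphism $\Phi$ that fixes $\cS$ pointwise. Write $\Omega\circ\Phi=e^w\Omega$ and $\Phi^a=x^a\circ\Phi$. Then $\Phi^*g'=e^{2w}g$, and
\be\label{trafo}
\fl\qquad g'^{\mu\nu}\circ\Phi=e^{-2w}g(d\Phi^\mu,d\Phi^\nu),\qquad
A'\circ\Phi=e^{-2w}\Big(A+\frac{2n(w)}{\Omega}+g(dw,dw)\Big).
\ee
By (\ref{box1}), (\ref{loggauge}) and (\ref{trafo}), $g'$ satisfies the gauge conditions (\ref{class}) if and only if
\begin{eqnarray}
\fl\qquad \Box w-\frac{2(\lambda-2)}{\Omega}\,n(w)=(\lambda-3)\big(A+g(dw,dw)\big)-e^{2w}f'-\Omega^{-2}\,\tB\log\Omega,\label{weq}\\
\fl\qquad \Box\Phi^a+2g(dw,d\Phi^a)=-e^{2w}F'^a.\label{phieq}
\end{eqnarray}
Here $f'$ and $F'^a$ are $f$ and $F^a$ evaluated at $(\Phi,g'\circ\Phi)$. If $N'$ is the initial normal of $g'$, the data on $\cS$ are
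\be\label{gdata}
\fl\qquad w=0,\qquad N(w)=\frac{N'(\Omega)-N(\Omega)}{\Omega},\qquad \Phi^a=x^a,\qquad N(\Phi^a)=N'(x^a).
\ee

\section{Loss of regularity at null infinity}

Let $\cX$ be the Fr\'echet space of smooth functions on $\cS$ that are supported in a fixed closed collar of $\Sigma$ and vanish to infinite order on $\Sigma$. Replacing $N$ by $N+\varphi\,\partial_\Omega$ with $\varphi\in\cX$ changes only the radial shift. It does not affect the physical data, or any compatibility condition at $\Sigma$.\\

\textbf{Proposition 1}: \emph{Let $\lambda\notin\{3,4,5,\dots\}$. There is an integer $k\geq2$ depending only on $\lambda$, with $k=2$ for $\lambda\leq2$, such that the following holds. Fix any smooth hyperboloidal data, any admissible $N$ and any source functions (\ref{class}). Then the set of $\varphi$ for which the initial normal $N+\varphi\,\partial_\Omega$ gives a regular solution of class $C^{k,1}$, for some $T>0$, is meagre in $\cX$.}\\

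The proof is by contradiction. We compare two neighbouring solutions, concentrate their difference at a point of $\Sigma$, and arrive at a flat wave that cannot behave as regularity requires.

\subsection{Comparison of neighbouring solutions}

Let $\cX_j$ consist of those $\varphi$ that have a regular solution on $\cM_{1/j}$ with $g^{00}\leq-1/j$ and with $g$, $g^{-1}$ bounded by $j$ in $C^{k,1}$. The set in the proposition is $\bigcup_j\cX_j$. Boundedness of $A$ means that $g^{\Omega\Omega}$ and its gradient vanish on $\scri$, so $\cX_j$ is closed by the Arzel\`a--Ascoli theorem. It suffices to show that $\cX_j$ has no interior point.

Suppose that $\varphi$ is one. Let $g$ be its solution, and let $N$ from now on be the normal of $g$. Let $\psi\in\cX$ be supported away from $\Sigma$, and let $g_\epsilon$ be the solution for $\varphi+\epsilon\psi$. By compactness and uniqueness, $g_\epsilon\to g$ in $C^k$ as $\epsilon\to0$.

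Both physical metrics embed in the maximal development of the data \cite{CBG}. This gives a map $\Phi$ as above, with $g'=g_\epsilon$, on the overlap of the two images. We control it by the fact that a conformal map is determined by its second order jet (compare \cite{Chrusciel}). The transformation laws of the connection and the Schouten tensor are
\begin{eqnarray}
\fl\qquad \partial_\mu\partial_\nu\Phi^\rho=\big(\Gamma^\sigma_{\mu\nu}+2\delta^\sigma_{(\mu}\partial_{\nu)}w-g_{\mu\nu}\nabla^\sigma w\big)\partial_\sigma\Phi^\rho
-(\Gamma'^\rho_{\sigma\tau}\circ\Phi)\,\partial_\mu\Phi^\sigma\partial_\nu\Phi^\tau,\nonumber\\
\fl\qquad \nabla_\mu\nabla_\nu w=\partial_\mu w\,\partial_\nu w-{\textstyle\frac12}g(dw,dw)\,g_{\mu\nu}+L_{\mu\nu}-(\Phi^*L')_{\mu\nu}.\label{prolong}
\end{eqnarray}
Along the $x^0$-lines these are ordinary differential equations for $(\Phi,\partial\Phi,w,\partial w)$. Their right hand sides and initial values converge uniformly as $\epsilon\to0$. The limiting system is Lipschitz and is solved by $\Phi=\mathrm{id}$, $w=0$. Gronwall's inequality gives uniform convergence to this solution for $x^0\leq T=1/(2j)$.

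On such a line $\Omega\circ\Phi=e^w\Omega$ stays away from zero and $x^0\circ\Phi$ stays below $1/j$, so the line cannot leave the overlap. Thus $\Phi$ is defined on $\cM_T\setminus\scri$ for small $\epsilon$. By (\ref{prolong}) and its derivatives, $\Phi$ and $w$ extend to $\scri$ and converge in $C^k(\cM_T)$.

Since $A$ and $A'$ are bounded, (\ref{trafo}) gives $n(w)=0$ on $\scri$. Since $w=0$ on $\Sigma$, we obtain
\be\label{wzero}
w=0\quad\mathrm{on}\ \scri.
\ee
Put $u=(w,v)$ with $v^a=\Phi^a-x^a$, let $\Pi u=(w,0)$, and set $p=\lambda-2$. The identity map also solves (\ref{weq}) and (\ref{phieq}). Subtraction and the mean value theorem give
\be\label{lin}
\Box u-\frac{2p}{\Omega}\,\Pi\,n(u)=a\cdot\partial u+b\,u.
\ee
Once $\epsilon$ is small enough, the matrices $a$, $b$ are bounded in $C^{k-1}$ independently of $\epsilon$ and $\psi$.

\subsection{Concentration at the boundary}

Near a point of $\Sigma$ use the flow of $n$ to introduce coordinates $X=(t,\Omega,\theta^1,\theta^2)$, centred at that point, with $\cS=\{t=0\}$ and $n=\partial_t$ on $\scri$. We keep the components of $u$ as scalars. Then
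\be\label{adapted}
g^{\Omega t}=1+O(\Omega),\qquad g^{\Omega\theta}=O(\Omega),\qquad g^{\Omega\Omega}=O(\Omega^2).
\ee
Fix a smooth function $\chi(\Omega,\theta)\geq0$, not identically zero, with compact support in $\Omega>0$. For small $\delta>0$ take $\psi=\Omega\,\chi(X/\delta)$, choose $\epsilon=\epsilon(\delta)$ small, and replace $u(X)$ by $u(\delta X)/(\epsilon\delta)$. By (\ref{lin}) and (\ref{adapted}) the new $u$ satisfies
\be\label{resc}
Pu:=g_\delta^{\mu\nu}\partial_\mu\partial_\nu u-\frac{2p}{\Omega}\,\Pi\,\partial_tu=\delta\,(a\cdot\partial u+b\,u),
\ee
where $g_\delta(X)=g(\delta X)$ and $a$, $b$ are new uniformly bounded matrices. By (\ref{gdata}) the data are $u=0$ and $N(u)=(\chi,0)$. We work on a fixed interval $0\leq t\leq t_*$, where $u$ is supported in a fixed bounded set by finite speed of propagation. All constants below are independent of $\delta$.

The substitution $W=\Omega^{-p}w$ removes the singular term. By (\ref{adapted}),
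\be\label{conj}
g_\delta^{\mu\nu}\partial_\mu\partial_\nu W=\Omega^{-p}\big((Pu)_1+\delta\,O(|\partial w|+|w|)\big).
\ee
Let $W_0$ solve the wave equation of the constant metric $g(0)$ on $\mathbb{R}^4$ with data $W_0=0$, $N(W_0)=\Omega^{-p}\chi$. It is smooth. By Kirchhoff's formula it is positive, for $t>0$, on the future light cone of any point where $\chi>0$. Such a cone meets the null plane $\Omega=0$. We can therefore fix $t_*$ so that
\be\label{pos}
W_0>0\quad\textrm{at some point with }\Omega=0,\ 0<t<t_*.
\ee
The wedge $\{t\geq0,\ \Omega>0\}$ is the domain of dependence of its initial face. So $W_0$ is the only solution of finite energy in the wedge with these data.

We shall use the following inequality, in which $\|\cdot\|$ is the $L^2$ norm on a slice. If $\gamma\geq0$, and $V$ has bounded support and bounded $\Omega^\gamma\partial V$, then
\be\label{energy}
\fl\qquad \|\Omega^\gamma\partial V(t)\|\leq C\|\Omega^\gamma\partial V(0)\|+C\int_0^t\|\Omega^\gamma g_\delta^{\mu\nu}\partial_\mu\partial_\nu V\|\,dt'.
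\ee
To prove it, let $T_{\mu\nu}$ be the energy-momentum tensor of $V$ and $N$ the unit normal of the $t$-slices. Apply the divergence theorem to $\Omega^{2\gamma}T_{\mu\nu}N^\nu$ on $\Omega\geq c$. The flux through $\Omega=c$ and the term from the derivative of the weight are multiples of $T(n,N)$, with the dissipative sign. Because $n+C\Omega^2N$ is future causal, $T(n,N)\geq-C\Omega^2|\partial V|^2$. Let $c\to0$ and apply Gronwall's inequality.

\subsection{The case $\lambda\leq2$}

Here $p\leq0$. By (\ref{wzero}), $W$ is Lipschitz and vanishes at $\Omega=0$. Hardy's inequality $\|W/\Omega\|\leq2\|\partial_\Omega W\|$ gives $\|\Omega^{-p}\partial w\|\leq C\|\partial W\|$. Apply (\ref{energy}) to $W$ with $\gamma=0$ and to $v$ with $\gamma=-p$, and estimate $u$ itself by integration in $t$. Then (\ref{resc}), (\ref{conj}) and Gronwall's inequality give
\[
\|\partial W\|+\|\Omega^{-p}\partial v\|\leq C,\qquad \|g_\delta^{\mu\nu}\partial_\mu\partial_\nu W\|\leq C\delta.
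\]
Along a sequence $\delta\to0$, $W$ converges weakly in $H^1$. The limit solves the flat wave equation in the wedge with the data of $W_0$, so it equals $W_0$. Weak $H^1$ limits retain a vanishing trace on $\Omega=0$. This contradicts (\ref{pos}).

\subsection{The case $\lambda>2$}

Now $p>0$ is not an integer. Fix an integer $m>p+2$. We show that $u$ is bounded in $C^m$ uniformly in $\delta$. The argument uses a finite number of derivatives, depending only on $m$, and this number determines $k$.

Let $Z$ stand for any of the commuting fields $\partial_t$, $\partial_\theta$, $\Omega\partial_\Omega$. By (\ref{adapted}),
\be\label{split}
P=2\partial_t\Big(\partial_\Omega-\frac{p\,\Pi}{\Omega}\Big)+Q,
\ee
where $Q$ is a polynomial of degree two in the $Z$ whose coefficients are uniformly bounded with their derivatives. The operators $[\partial_t,P]$, $[\partial_\theta,P]$ and $[\Omega\partial_\Omega,P]+P$ are of the same type as $Q$. Hence
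\[
|PZ^Iu|\leq C\sum_{|J|\leq|I|}\big(|\partial Z^Ju|+|Z^Ju|\big).
\]
Apply (\ref{energy}) to $\Omega^{-p}Z^Iw$ with $\gamma=1+p$, using (\ref{conj}) for $Z^Iu$, and to $Z^Iv$ with $\gamma=1$. For these weights Hardy's inequality reads $\|\Omega^{\gamma-1}V\|\leq2\|\Omega^\gamma\partial_\Omega V\|$. The initial terms are bounded because $\chi$ is supported away from $\Omega=0$. We obtain $\|\Omega\,\partial Z^Iu\|+\|Z^Iu\|\leq C$. Sobolev's inequality in the variables $(\log\Omega,\theta)$ then gives
\be\label{half}
|Z^Iu|\leq C\,\Omega^{-1/2}.
\ee

Next let $i\geq1$ and $\eta\geq0$ with $i-p-\eta\neq0$. Suppose that $\Omega^\eta Z^J\partial_\Omega^{i'}u$ is uniformly bounded for $i'<i$ and $|J|\leq l+2$. We claim that
\[
Y=\sum_{|I|\leq l}\sup\,\Omega^\eta|Z^I\partial_\Omega^iu|,
\]
which is finite, is uniformly bounded too. Put $U=\partial_\Omega^{i-1}(\partial_\Omega-p\,\Pi/\Omega)u$. Apply $Z^I\partial_\Omega^{i-1}$ to (\ref{resc}), use (\ref{split}) and integrate in $t$. This gives $\Omega^\eta|Z^IU|\leq C(1+\delta Y)$.

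The last three components of $U$ are $\partial_\Omega^iv$. For the first, put $H=\partial_\Omega^{i-1}(w/\Omega)$, which is regular at $\Omega=0$ by (\ref{wzero}). Then
\[
U_1=(\Omega\partial_\Omega+i-p)H,\qquad \partial_\Omega^iw=U_1+pH.
\]
At a positive maximum of $\Omega^\eta|Z^IH|$ we have $(\Omega\partial_\Omega+\eta)Z^IH=0$. Therefore
\[
|i-p-\eta|\,\sup\Omega^\eta|Z^IH|\leq\sup\Omega^\eta|Z^IU_1|.
\]
So $Y\leq C(1+\delta Y)$, which proves the claim for small $\delta$.

By (\ref{half}) the claim applies with $i=1$ and any $\eta\in(\frac12,1)$ other than $1-p$. Integration in $\Omega$ then shows that the $Z^Iu$ are bounded. Since $p$ is not an integer, we can now apply the claim with $\eta=0$ and $i=1,\dots,m$. Thus $u$ is bounded in $C^m$.

Along a sequence $\delta\to0$, $w$ converges in $C^2$, and by (\ref{conj}) the limit is $\Omega^pW_0$. Its derivatives of order $m$ must be bounded. This contradicts (\ref{pos}), because $p<m$ is not an integer. Proposition 1 is proved.\\

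For example, write Minkowski spacetime in any smooth preferred gauge and take $F^\mu(x)$ to be its own $\Gamma^\mu$. All requirements of \cite{Z} on the source functions are met, and there is a smooth solution. By Proposition 1 there are arbitrarily small changes of the shift after which no regular solution exists, although the spacetime is still flat.

\section{A choice of gauge that stays smooth}

\subsection{Two identities in the preferred conformal gauge}

Let $g$ be a smooth solution of (\ref{einstein}) with bounded $A$. By (\ref{hess}), $\nabla n=0$ on $\scri$. So the metric induced on the cuts of $\scri$ is constant along the generators. Let $\kappa$ be its Gauss curvature and $\Delta_\Sigma$ its Laplacian. We claim that on $\scri$
\be\label{ids}
\Omega^{-2}\,\tB\log\Omega=-\kappa,\qquad \Omega^{-2}\,\tB\phi=\Delta_\Sigma\phi,
\ee
where $\phi$ is any smooth function with $n(\phi)=0$ on $\scri$. The first identity is a form of Geroch's relation between the Schouten tensor and the curvature of the cuts \cite{Geroch}. We include the derivations.

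At a point of a cut take an orthonormal tangent frame $e_1,e_2$ and the null normal $\ell$ with $g(n,\ell)=\ell(\Omega)=-1$. Differentiating $g(n,n)=\Omega^2A$ and using (\ref{hess}) gives $2L(n,\cdot)=-A\,d\Omega-\Omega\,dA$. Hence $L(n,\ell)=A/2$ on $\scri$.

The Weyl tensor contracted with $n$ vanishes on $\scri$ \cite{Penrose,Geroch}. As it is trace-free, its component $C_{1212}$ vanishes as well. The second fundamental form of the cut along $n$ is zero, so the Gauss equation gives $\kappa=R_{1212}=L_{11}+L_{22}$. Thus $L^\mu{}_\mu=\kappa-A$, and the trace of (\ref{hess}) gives $\Box\Omega/\Omega=3A-\kappa$. With (\ref{box1}) this is the first identity.

For the second, l'H\^opital's rule and $\nabla n=0$ give $n(\phi)/\Omega=-\nabla^2\phi(n,\ell)$ on $\scri$. Hence
\[
\Box\phi-2n(\phi)/\Omega=\nabla^2\phi(e_1,e_1)+\nabla^2\phi(e_2,e_2).
\]
The mean curvature vector of the cut is proportional to $n$ and annihilates $\phi$. So the right hand side equals $\Delta_\Sigma\phi$.

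\subsection{The source function of the conformal factor}

The function $\kappa$ is determined by the metric that $h$ induces on $\Sigma$. A change of the radial coordinate in which the data are written rescales that metric by an arbitrary positive function. By the uniformization theorem we can therefore make $\kappa$ constant on each component of $\Sigma$.\\

\textbf{Proposition 2}: \emph{Fix smooth hyperboloidal data and source functions (\ref{class}).}

\emph{(i) Suppose that $\kappa$ is locally constant, that $\lambda=3$ and that $f=\kappa$ at $\Omega=0$. Then for every admissible initial normal the reduced equations have a unique regular solution on some $\cM_T$. This solution, and each term of (\ref{einstein}), is smooth up to $\scri$.}

\emph{(ii) If $\lambda\neq3$, then for an open and dense set of admissible normals, in the $C^\infty$ topology, there is no smooth regular solution. If $\lambda=3$, every smooth regular solution has $f=\kappa$ on $\scri$.}\\

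To prove (i), take the smooth conformal extension provided by \cite{F83}. Choose its conformal factor to agree with $\Omega$ on $\cS$ and to be in the preferred gauge. This requires only the solution of an ordinary differential equation along the generators \cite{Z}. Identify a neighbourhood of $\cS$ with some $\cM_T$ so that this factor is the coordinate $\Omega$ near $\scri$. Then $g=\Omega^2\tg$ is a smooth reference metric with smooth $A$, and its normal $N$ is admissible. Let $N'$ be the given normal.

We solve (\ref{weq}) and (\ref{phieq}) with the ansatz $w=\Omega\zeta$. By (\ref{ids}) and the hypothesis,
\be\label{E0}
\Omega^{-2}\,\tB\log\Omega=-\kappa+\Omega E^0,\qquad f=\kappa+\Omega f_1,
\ee
with smooth $E^0$ and $f_1$. By (\ref{box1}) and (\ref{box2}), equation (\ref{weq}) becomes
\be\label{zeta}
\left(\Box-{\textstyle\frac16}R\right)\zeta=-\kappa\,\frac{e^{2\Omega\zeta}-1}{\Omega}-e^{3\Omega\zeta}f_1'-E^0.
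\ee
The quotient is a smooth function of $\Omega$ and $\zeta$. So (\ref{zeta}) and (\ref{phieq}) form a semi-linear system of wave equations for $(\zeta,\Phi^a)$ that is \emph{regular} at $\scri$. The data for $\zeta$ are
\[
\zeta=0,\qquad N(\zeta)=\Omega^{-2}\big(N'(\Omega)-N(\Omega)\big).
\]
They are smooth because both normals satisfy (\ref{adm}).

Extend the coefficients and the data across $\scri$ and apply the standard local existence theorem. Away from $\scri$ solve the usual wave equations for $\Phi$. The local solutions agree by uniqueness in domains of dependence. The resulting $\Phi$ fixes $\cS$, maps $N$ to $N'$ and satisfies $\Omega\circ\Phi=e^{\Omega\zeta}\Omega$. It is therefore a diffeomorphism between neighbourhoods of $\cS$ in $\cM_T$.

The metric $g'=\Phi_*(e^{2\Omega\zeta}g)$ is smooth. It satisfies (\ref{einstein}) and the gauge conditions, and it has the prescribed data. Finally $n(w)/\Omega=n(\zeta)+\Omega A\zeta$ is smooth, so $A'$ is smooth by (\ref{trafo}). This proves (i).

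For (ii), equations (\ref{loggauge}) and (\ref{ids}) show that every smooth regular solution satisfies
\be\label{corner}
(\lambda-3)A=f-\kappa\quad\mathrm{on}\ \scri.
\ee
This settles the case $\lambda=3$. On $\Sigma$, (\ref{corner}) is a closed condition on $N$. For any smooth $\phi$ supported near $\Sigma$, adding $\Omega^2\phi\,\partial_\Omega$ to $N$ preserves admissibility and leaves $f$ and $\kappa$ unchanged on $\Sigma$. It changes $A|_\Sigma$ by $2|d\Omega|_h\,\phi$. So for $\lambda\neq3$ the condition fails on an open and dense set. Proposition 2 is proved.\\

In practice, with $\Omega=1-r$ and a unit sphere as the initial cut, the condition $F^r|_{r=1}=0$ of \cite{Z} is to be replaced by
\[
F^r=\frac{3\,g^{rr}}{1-r}-(1-r)+O\big((1-r)^2\big),
\]
where $g^{rr}$ is the evolved metric component. The smooth remainder and the other three source functions are free. No solutions are lost in this way. By (\ref{ids}), every smooth metric in the preferred gauge with $\kappa=1$ satisfies such a condition.

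\section{Global evolution near Minkowski spacetime}\label{sec:global}

For a global result all four source functions have to be specified. Let $\cS$ be the closed unit ball with Cartesian coordinates $y^i$. On $\cM_\infty=[0,\infty)\times\cS$, with time coordinate $\tau$, prescribe
\[
\Omega=s\,(1-|y|^2),\qquad s=e^{-\tau}.
\]
Minkowski spacetime, with inertial coordinates $1/\Omega$ and $y^i/\Omega$, has the rescaled metric
\[
g_0=-d\tau^2+|dy-y\,d\tau|^2.
\]
This is the static patch of de Sitter spacetime, with $\scri$ as its horizon. The slices are homothetic hyperboloids, of the kind used in \cite{ZBN,ZNB}. We impose
\be\label{ggauge}
\Box\Omega=\frac{3\,g(d\Omega,d\Omega)}{\Omega}-\Omega,\qquad
\Box y^i=\frac{2\,g(d\Omega,dy^i)}{\Omega}-2y^i.
\ee
Since $(\Omega,y^i)$ are coordinates where $\Omega>0$, this is a general wave gauge with source functions algebraic in $g$. The first condition is that of Proposition 2. The poles in the others serve to keep $y$ constant along the generators of $\scri$. By (\ref{box1}), the conditions (\ref{ggauge}) are equivalent to
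\be\label{pgauge}
\tB\log\Omega=-\Omega^2,\qquad \tB y^i=-2\Omega^2y^i,
\ee
and $g_0$ satisfies them.\\

\textbf{Proposition 3}: \emph{Take smooth hyperboloidal data on the ball for which $h$ induces the standard metric on $\Sigma$, and an admissible normal with $g(d\Omega,dy^i)=0$ on $\Sigma$. Suppose that the data, as data for the regular conformal field equations, and the normal are sufficiently close in $C^\infty$ to those of $g_0$. Then the reduced equations in the gauge (\ref{ggauge}) have a unique regular solution on all of $\cM_\infty$, and it covers the maximal future development. The solution and each term of (\ref{einstein}) are smooth up to $\scri$. The generators of $\scri$ are the lines $y=\mathrm{const}$, and every cut carries the standard metric. The components of the solution in the coordinates $(\tau,y)$ differ from those of $g_0$ by $O\big((1+\tau)e^{-\tau/2}\big)$, with all derivatives and uniformly up to $\scri$.}\\

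As before, we construct a reference metric $g$ and then solve for the change of gauge. A quantity is called \emph{small} if it tends to zero in $C^\infty$ as the data and the normal tend to those of $g_0$.

\subsection{A reference metric}

With $z=sy$, the future of $\cS$ in Minkowski spacetime is the cone $|z|<s\leq1$. It has the flat conformal metric $s^2g_0=-ds^2+dz^2$ and the conformal factor $s^2-|z|^2$. We use Friedrich's stability theorem, together with the Cauchy stability on which it rests, in the following form (\cite{F86}; see also chapter 16 of \cite{VK}).

For nearby data there are smooth fields $(\hat g,\Theta)$ on a fixed neighbourhood of the closed cone, which differ from these flat fields by small quantities. There is a point $i^+$ near the vertex at which $\Theta$ and $d\Theta$ vanish and the Hessian of $\Theta$ is proportional to $\hat g$. To the future of $\cS$, the past light cone of $i^+$ is null infinity, and its interior with the metric $\tg=\Theta^{-2}\hat g$ is the maximal future development.

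Let $(s,z)$ now be normal coordinates of $\hat g$ at $i^+$, and put $y=z/s$. Then $\scri=\{|y|=1\}$, and its generators are the lines $y=\mathrm{const}$. Since $\scri$ is shear-free, the conformal class of the cuts does not depend on $s$. The limit $s\to0$ shows that it is the standard class. The projection of $\Sigma$ along the generators is thus a conformal map of the unit sphere close to the identity. After a Lorentz transformation of the normal coordinates it is the identity.

The initial surface is given by an embedding $\iota$ close to $y\mapsto(1,y)$. Reparametrize by
\[
(s,y)\mapsto(s,y)+\chi(s)\big(\iota(y)-(1,y)\big),
\]
where $\chi=1$ near $s=1$ and $\chi=0$ for $s\leq\frac12$. This does not change $y$ on $\scri$. It identifies the development, with $\scri$ attached, with $(0,1]\times\cS$, and the initial surface with $\{s=1\}$.

Now $\Theta=s^2(1-|y|^2)\,b$, where $b$ is smooth on $[0,1]\times\cS$, $b-1$ is small, and $b$ equals a constant $b_0$ at $s=0$. So the components of $\Omega^2\tg=(sb)^{-2}\hat g$ in the coframe $(d\tau,dy^i)$ are smooth on $[0,1]\times\cS$. At $s=0$ they are those of $b_0^{-2}g_0$.

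The metric induced on the cuts is $c^2$ times the standard one, with $c=1/b_0$ at $s=0$ and $c=1$ at $s=1$. Extend $c$ smoothly to $[0,1]\times\cS$ with these values on the two faces and with $c-1$ small. Replace the coordinate $s$ by $s/c$. This fixes $\cS$, divides $\Omega$ by $c$ and changes $d\tau$ by $O(s)$. In the new coordinates $g=\Omega^2\tg$ induces the standard metric on every cut, and
\be\label{ref}
g=g_0+s\,g_1,\qquad g_1\ \textrm{smooth and small on }[0,1]\times\cS.
\ee
In particular $\scri$ has no expansion, so $g$ is in the preferred gauge with $\kappa=1$.

Define $E^0$ by (\ref{E0}), and $E^i$ by $\Omega^{-2}\,\tB y^i=-2y^i+\Omega E^i$. Since $\Delta_\Sigma y^i=-2y^i$, the identities (\ref{ids}) show that all $E^\mu$ are smooth up to $\scri$. By (\ref{box1}), $s(1-|y|^2)^3E^\mu$ is a smooth function of $y$, $g$ and $\partial g$ that vanishes for $g_0$. By (\ref{ref}), $(1-|y|^2)^3E^\mu$ is then smooth and small on $[0,1]\times\cS$. It vanishes to third order at $|y|=1$, so $E^\mu$ is itself smooth and small there. The same holds for $(R-12)/s$.

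\subsection{Global solution of the gauge equations}

We look for new coordinates $\Omega'=e^{\Omega\zeta}\Omega$ and $y'=y+\Omega\xi$ that satisfy (\ref{pgauge}). By (\ref{box2}) this means
\begin{eqnarray}
\Box\zeta=\left({\textstyle\frac16}R-2\right)\zeta-\frac{e^{2\Omega\zeta}-1-2\Omega\zeta}{\Omega}-E^0,\label{gz}\\
\Box\xi^i=\left({\textstyle\frac16}R-2e^{2\Omega\zeta}\right)\xi^i-2y^i\,\frac{e^{2\Omega\zeta}-1}{\Omega}-E^i.\label{gx}
\end{eqnarray}
If $N'$ is the given normal, the data are $\zeta=\xi^i=0$ and
\[
N(\zeta)=\Omega^{-2}(N'-N)(\Omega),\qquad N(\xi^i)=\Omega^{-1}(N'-N)(y^i).
\]
Both normals satisfy (\ref{adm}), and both satisfy $N(\Omega)N(y^i)=h(d\Omega,dy^i)$ on $\Sigma$. So these data are smooth and small.

Put $\|\phi\|_m=\|\phi\|_{H^{m+1}(\cS)}+\|\partial_\tau\phi\|_{H^m(\cS)}$. We need the linear estimate
\be\label{linest}
\fl\qquad e^{-\tau/2}\|\phi(\tau)\|_m\leq C_m\Big(\|\phi(0)\|_m+\int_0^\tau e^{-\tau'/2}\,\|\Box\phi(\tau')\|_{H^m}\,d\tau'\Big).
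\ee
Consider first $g_0$, for which $\Box=-D^2-3D+\Delta$ with $D=\partial_\tau+y\cdot\partial_y$. We have $\partial_iD=(D+1)\partial_i$. For a spatial multi-index $I$ of length $j$, the fields $\pi=\partial^ID\phi$ and $\omega=\partial^I\partial_y\phi$ therefore satisfy
\[
D\pi=\mathrm{div}\,\omega-(3+j)\pi-\partial^I\Box\phi,\qquad D\omega=\partial_y\pi-(1+j)\omega.
\]
For $\mathcal{E}=\pi^2+|\omega|^2$ it follows that
\begin{eqnarray*}
\fl\qquad \partial_\tau\mathcal{E}+\mathrm{div}(y\,\mathcal{E}-2\pi\omega)&=&3\mathcal{E}-2(3+j)\pi^2-2(1+j)|\omega|^2-2\pi\,\partial^I\Box\phi\\
&\leq&\mathcal{E}-2\pi\,\partial^I\Box\phi.
\end{eqnarray*}
The flux $\mathcal{E}-2\pi\,y\cdot\omega$ through $|y|=1$ is non-negative. Integration over $\cS$ gives (\ref{linest}) for the derivatives of $\phi$, and integration in $\tau$ gives it for $\phi$.

For $g$, the fields $N(\phi)$ and $\partial_y\phi$ obey a symmetric hyperbolic system. By (\ref{ref}) its coefficients differ from those above by $O(e^{-\tau})$, with all derivatives. The flux is again non-negative, because $|y|=1$ is a null outflow boundary for $g$. The additional terms are integrable in $\tau$ and only change the constant. This proves (\ref{linest}), with $C_2$ uniform for data near those of $g_0$.

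Let $\varepsilon$ bound the initial norms $\|\zeta\|_2$ and $\|\xi\|_2$, and the $C^2$ norms of $E^\mu$ and $(R-12)/s$. Suppose that $\|\zeta\|_2\leq\varepsilon_1e^{\tau/2}$ on some interval, with $\varepsilon_1\leq1$. The nonlinear term in (\ref{gz}) is $\Omega\zeta^2$ times a smooth function of $\Omega\zeta$, and $\Omega=O(e^{-\tau})$. So the right hand side is at most $C(\varepsilon+\varepsilon_1^2)$ in $H^2$, and (\ref{linest}) gives
\[
\|\zeta\|_2\leq C'(\varepsilon+\varepsilon_1^2)\,e^{\tau/2}.
\]
For $\varepsilon_1=4C'\varepsilon$ and small $\varepsilon$ this improves the assumption by a factor of two. Hence $\zeta$ exists for all $\tau$ and obeys this bound.

For $m>2$, Moser's inequalities bound the right hand side of (\ref{gz}) in $H^m$ by $C_m(1+e^{-\tau/2}\|\zeta\|_m)$. Gronwall's inequality then gives $\|\zeta\|_m=O(e^{\tau/2})$.

Equation (\ref{gx}) is linear in $\xi$. In every $H^m$ its potential is $O(e^{-\tau/2})$ and its source is $O(e^{\tau/2})$. So $\xi$ is global and $\|\xi\|_m=O\big((1+\tau)e^{\tau/2}\big)$, with a constant of order $\varepsilon$ for $m=2$. Higher $\tau$-derivatives of $\zeta$ and $\xi$ are bounded in the same way by means of the equations.

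The new time coordinate is defined by $\Omega'=e^{-\tau'}(1-|y'|^2)$, which gives
\[
\tau'=\tau-\Omega\zeta+\log\big(1-2s\,y\cdot\xi-s\,\Omega\,|\xi|^2\big).
\]
Thus $\Phi=(\tau',y')$ is smooth on $\cM_\infty$. It differs from the identity by $O(\varepsilon)$ in $C^1$, and by $O\big((1+\tau)e^{-\tau/2}\big)$ with all derivatives. It fixes $\cS$ and maps $\scri$ to $\scri$ and the interior to the interior. It is injective because $\cM_\infty$ is convex, and surjective because it is open and proper.

The metric $g'=\Phi_*(e^{2\Omega\zeta}g)$ is the required solution. Its decay to $g_0$ follows from these bounds and (\ref{ref}). The function $A'$ is smooth as in Proposition 2. On $\scri$ we have $y'=y$ and $e^{2\Omega\zeta}=1$, which gives the statements about the generators and the cuts. Proposition 3 is proved.\\

If a time-independent conformal factor is wanted, one can use the spatial coordinates $\bar y=y/(\Omega+\sqrt{\Omega^2+|y|^2})$ and the factor $\frac12(1-|\bar y|^2)$. Its ratio to $\Omega$ is smooth, positive and equal to one on $\scri$. This explicit relabelling therefore preserves smoothness and the preferred gauge.

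\section{Discussion}

We asked when the Einstein equations with a prescribed conformal factor have solutions that are regular at null infinity. Proposition 1 shows that it is not enough for the source function of $\Omega$ to vanish there. The observation in \cite{Z} that a regular solution is then in the preferred gauge remains correct, but such solutions are exceptional. The loss of regularity is caused by outgoing gauge waves. It occurs with the constraints exactly satisfied, and no condition at the initial cut prevents it.

Proposition 2 shows that a single source function nevertheless suffices. On a smooth solution the corrected $F^\Omega$ still vanishes at $\scri$. What matters is its dependence on $g^{\Omega\Omega}$, which determines how gauge waves fall off. Within the family (\ref{class}), both the residue of the pole and the next coefficient are forced.

Proposition 3 shows that the evolution can be continued for all time near Minkowski spacetime. The unknowns are the ten metric components. The conformal factor, the location of $\scri$, its generators and the metric on its cuts are all known in advance. In contrast to the wave gauges of \cite{LR,HV}, no logarithms arise at $\scri$. Those works treat asymptotically flat Cauchy data, however, while we start from smooth hyperboloidal data.

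Several questions are not addressed. Our data satisfy the constraints, and we make no statement about the growth of constraint violations at $\scri$, which a numerical code must also control. Proposition 1 concerns the family (\ref{class}). It does not apply to gauges with other singular terms or other characteristic speeds, such as that of \cite{ZO}. Our time coordinate need not be a Bondi time, although one is obtained by integrating $n(u)=1$ along the generators. We do not claim that the decay rate in Proposition 3 is optimal. The most useful next step would be a counterpart of (\ref{ggauge}) for a spacetime that settles down to a black hole.

\end{document}
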